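\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\Ear}{E_{\rm ar}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fD}{\mathfrak{D}}

\begin{document}

\title{On the complexity of the isomorphism problem for connected Lie groups}
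\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected Lie group and $C$ the largest torus in its center. We determine how hard it is, in the sense of Borel reducibility, to classify such groups up to isomorphism. The problem is shown to be bireducible with the orbit problem for the groups $\GL(r,\Z)\times\GL(n,\R)$ on their rational representations. Its complexity increases strictly with $\dim C$: real numbers serve as complete invariants when $C$ is trivial, the complexity is that of $E_0$ when $\dim C\leq 1$, and it is not treeable when $\dim C=2$ is allowed. On the other hand the full relation is essentially free, and hence strictly simpler than isomorphism of finitely generated groups. For linear Lie groups, real invariants suffice whatever the dimension of $C$. The proofs adapt to isomorphisms between different groups the method by which Dani and Shah analysed the almost algebraicity of $\Aut(G)$.
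\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected Lie group, with Lie algebra $\fG$, and let $C$ be the largest torus contained in the center of $G$. The group is determined by $\fG$ and a discrete central subgroup of its universal cover, and one may ask what sort of invariants are needed to classify such groups. The question is made precise by Borel reducibility. For equivalence relations $E$ and $F$ on standard Borel spaces one writes $E\leq_B F$ if there is a Borel map $f$ such that $x\mathrel{E}y$ if and only if $f(x)\mathrel{F}f(y)$. One writes $E\sim_B F$ if there are reductions both ways, and $E<_B F$ if $E\leq_B F$ but not conversely. The connected Lie groups form a standard Borel space $\Lie$ (see \S\,2). We denote by $\cong$ the isomorphism relation on $\Lie$, and by $\cong_d$ its restriction to the groups with $\dim C\leq d$.

The corresponding question has been answered for many classes of groups. For Polish groups isomorphism is a universal analytic equivalence relation \cite{FLR}, and this is now known even for procountable groups (\cite{DDSWY}, following \cite{GNP}). For profinite groups, and for totally disconnected locally compact groups, it is bireducible with isomorphism of countable graphs \cite{KNT}. For finitely generated groups it is bireducible with the universal countable Borel equivalence relation $E_\infty$ \cite{TV}, and for torsion-free abelian groups of finite rank its complexity increases strictly with the rank \cite{T1}. Manifolds and discrete subgroups of Lie groups are studied from this point of view in \cite{BS}.

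Connected Lie groups fall within this programme, but their case does not seem to have been settled, and we know of no problem list in which it is posed separately. The best upper bound in print appears to be that of Rosendal and Zielinski \cite{RZ}, by which isomorphism of locally compact Polish groups is reducible to the orbit relation of an action of a Polish group. This does not even decide whether $\cong$ is a Borel relation.

Our approach comes from the paper \cite{DS} of Dani and Shah, which concerns the automorphisms of a single group. They show that the automorphisms fixing a maximal torus $T$ pointwise form an almost algebraic group, and use the conjugacy of maximal tori to pass from arbitrary automorphisms to those leaving $T$ invariant. They find exactly two obstructions to the almost algebraicity of $\Aut(G)$: the action on $C$, and the \emph{spiral shear automorphisms} $g\mapsto g\varphi(g)$, where $\varphi:G/\overline{[G,G]}C\to C$ is a continuous homomorphism. We apply the same idea to isomorphisms between different groups. Once a basis is chosen for the integral lattice of $T$ the isomorphism problem becomes algebraic, and the whole difficulty lies in the change of basis. Up to a finite group, the changes that matter are of the two kinds just mentioned.

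For $r,n\geq 0$ and a finite-dimensional real rational representation $V$ of $\GL_r\times\GL_n$, let $E(V)$ be the orbit relation of $\GL(r,\Z)\times\GL(n,\R)$ on $V$. Up to isomorphism there are countably many such $V$, and we denote by $\Ear$ the disjoint union of all the $E(V)$. This relation contains, for instance, the classification of real forms of any degree up to integral equivalence. Our first result gives the exact complexity of $\cong$.

\begin{theorem}\label{exact}
The isomorphism relation of connected Lie groups is Borel bireducible with $\Ear$. The same holds for its restriction to the solvable groups.
\end{theorem}

The second locates $\cong$ and the $\cong_d$ among the standard benchmarks, whose definitions are recalled in \S\,2.

\begin{theorem}\label{hierarchy}
The following statements hold.
\begin{enumerate}
\item[{i)}] $\cong_0$ is smooth, ${\cong_1}\sim_B E_0$, and $\cong_2$ is not reducible to any treeable relation.
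\item[{ii)}] ${\cong_d}<_B{\cong_{d+1}}$ for all $d\geq 0$.
\item[{iii)}] $\cong$ is Borel and essentially free, and ${\cong}<_B E_\infty$.
\end{enumerate}
Thus
$${\cong_0}\ <_B\ {\cong_1}\ <_B\ {\cong_2}\ <_B\ \cdots\ <_B\ {\cong}\ <_B\ E_\infty .$$
\end{theorem}

Together with \cite{TV} this yields the following.

\begin{corollary}
Finitely generated groups can be assigned to connected Lie groups, in a Borel manner, as complete invariants, but not the other way round. For no $n$ is the classification of all connected Lie groups reducible to that of the ones of dimension at most $n$.
\end{corollary}

None of this complexity is visible among groups of matrices (proof in \S\,7).

\begin{proposition}\label{linear}
The connected Lie groups having a faithful finite-dimensional representation are contained in an isomorphism-invariant Borel subset of $\Lie$ on which $\cong$ is smooth.
\end{proposition}

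Part (ii) of Theorem~\ref{hierarchy} is the analogue for Lie groups of the theorem of Thomas \cite{T1} mentioned above. Its proof uses cocycle superrigidity in the manner introduced by Adams and Kechris \cite{AK} and developed in \cite{T1}.

The sections are arranged as follows. Notation and quoted results are collected in \S\,2. In \S\,3 we reduce $\cong$ to actions of subgroups of $\GL(r,\Z)$, and in \S\,4 we study the stabilizers of these actions. The two families of Lie groups that give the lower bounds are constructed in \S\,5. The theorems are proved in \S\,6, and \S\,7 deals with linear groups and some examples.

\section{Notations and preliminaries}

We write $\T^d=\R^d/\Z^d$, and $H^0$ for the identity component of a Lie group $H$. As in \cite{DS}, a subgroup of $\GL(r,\R)$ is \emph{almost algebraic} if it has finite index in a real algebraic subgroup. Linear algebraic groups are denoted by boldface letters.

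\subsection{Equivalence relations}
A relation is \emph{smooth} if it is reducible to equality on $\R$. $E_0$ is eventual equality of binary sequences. $E_\infty$ is a Borel equivalence relation with countable classes to which all such relations are reducible. A countable Borel equivalence relation is \emph{treeable} if its classes are the components of an acyclic Borel graph. A relation is \emph{essentially free} if it is reducible to the orbit relation of a free Borel action of a countable group. We use the following known facts.

\begin{enumerate}
\item[(F1)] Borel equivalence relations with finite classes are smooth. The orbit relation of a Borel action of a finitely generated virtually abelian group is hyperfinite \cite{JKL}, and hence reducible to $E_0$ \cite{DJK}. Smoothness and reducibility to $E_0$ are preserved under countable disjoint unions. $E_0$ is not smooth, and it is reducible to every nonsmooth Borel equivalence relation \cite{HKL}.
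\item[(F2)] $E_0$ is treeable, and a countable Borel equivalence relation reducible to a treeable one is treeable \cite{JKL}. If a nonamenable countable group with an infinite abelian normal subgroup acts essentially freely, preserving a probability measure, then the orbit relation is not treeable. (It has cost $1$, and a treeable relation of cost $1$ is hyperfinite almost everywhere; see \cite{Ga}.)
\item[(F3)] $E_\infty$ is not essentially free \cite{T2}.
\item[(F4)] If $X$ is standard Borel, $Z$ is Polish, and $P\subset X\times Z$ is a Borel set with $\sigma$-compact sections $P_x$, then $\{x\mid P_x\neq\emptyset\}$ is Borel, and on this set a point of $P_x$ can be chosen as a Borel function of $x$ (Arsenin--Kunugui; \cite{K}, Theorem~18.18).
\end{enumerate}

Two cocycles $\alpha,\alpha'$ with values in a countable group $\Delta$ are \emph{equivalent} if there is a Borel map $b$ into $\Delta$ such that $\alpha'(g,x)=b(gx)\alpha(g,x)b(x)^{-1}$ for all $g$ and almost all $x$.

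\begin{theorem}\label{cocycles}
Let $m\geq 3$, and let $\SL(m,\Z)$ act on a standard Borel space $X$ with an invariant ergodic probability measure. Let $\Delta$ be a countable group which is either
\begin{enumerate}
\item[{a)}] a subgroup of $\mathbf J(\Q)$, for an algebraic $\Q$-group $\mathbf J$ with $\dim\mathbf J<m^2-1$, or
\item[{b)}] amenable.
\end{enumerate}
Then every Borel cocycle $\SL(m,\Z)\times X\to\Delta$ is equivalent to one with values in a finite subgroup of $\Delta$.
\end{theorem}

Case (a) is Theorem~2.3 of \cite{T1}, and rests on Zimmer's superrigidity theorem. Case (b) is Theorem~9.1.1 of \cite{Z}, since $\SL(m,\Z)$ has property (T).

\subsection{The space of connected Lie groups}
Let $Y$ be the unitary group of the separable infinite-dimensional Hilbert space, with the strong operator topology. It is a Polish group, and the regular representation identifies any connected Lie group with a closed subgroup of $Y$. As in \cite{KNT}, the closed subgroups of $Y$ form a standard Borel space under the Effros structure, and a dense sequence in each can be chosen in a Borel manner (\cite{K}, Theorem~12.13). We let $\Lie$ be the set of those closed subgroups which are connected Lie groups.

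\begin{lemma}
$\Lie$ is a Borel set.
\end{lemma}

\begin{proof}
Let $O$ range over a countable base of open neighbourhoods of the identity $e$ in $Y$. A closed subgroup $G$ is locally compact if and only if some $G\cap O$ is totally bounded in a fixed complete metric on $Y$. This can be tested on the dense sequence. A locally compact $G$ is a Lie group if and only if it has no small subgroups \cite{MZ}, that is, for some $O$ the set of $g\in G\setminus\{e\}$ with all powers in $\overline O$ is empty. This set is $\sigma$-compact, so the condition is Borel by (F4). Finally, a Lie group $G$ is connected if and only if, for every $O$, the terms of the dense sequence lying in $O$ generate a dense subgroup of $G$.
\end{proof}

\begin{lemma}\label{family}
Let $(G_t)$ be a family of nontrivial connected Lie groups, indexed by a standard Borel space, with a common underlying Borel space $\Omega$ and a common left Haar measure. Suppose that the group operations are jointly Borel in $t$ and their arguments, and that there are Borel maps $g_k$ such that $\{g_k(t)\}$ is dense in $G_t$. Then there is a Borel map associating to each $t$ a member of $\Lie$ isomorphic to $G_t$.
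\end{lemma}

\begin{proof}
Let $\lambda_t$ be the left regular representation of $G_t$ on $L^2(\Omega)$. By Fubini's theorem the matrix coefficients of $\lambda_t(g_k(t))$ are Borel in $t$. The closed subgroup $\lambda_t(G_t)$ meets an open set if and only if one of these operators lies in it. Hence $t\mapsto\lambda_t(G_t)$ is Borel.
\end{proof}

\section{Reduction to actions of arithmetic groups}

Let $G$ be a connected Lie group of dimension $n$, and $\eta:\tilde G\to G$ its universal covering. Let $T$ be a maximal torus of $G$, of dimension $r$ and with Lie algebra $\fT$, and put
$$\Lambda_T=\{X\in\fT\mid \exp X=e\}.$$
The maximal compact subgroups of $G$ are connected and conjugate, every compact subgroup lies in one of them, and each is a deformation retract of $G$ (\cite{H}, Ch.\,XV). By the theory of compact groups (\cite{BtD}, Chs.\,IV and V) it follows that the maximal tori of $G$ are conjugate, and that $\pi_1(T)\to\pi_1(G)$ is surjective. The last statement means that
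\begin{equation}\label{kernel}
\ker\eta=\exp_{\tilde G}(\Lambda_T).
\end{equation}

By a \emph{frame} of $G$ we mean a basis of $\fG$, together with a $\Z$-basis of $\Lambda_T$ for some maximal torus $T$. A frame identifies $\fG$ with $\R^n$ and $\Lambda_T$ with $\Z^r$, and so gives a point
$$v=(\mu,a)\in V_{r,n}:=\Hom(\wedge^2\R^n,\R^n)\oplus\Hom(\R^r,\R^n),$$
where $\mu$ is the Lie bracket and $a$ is the inclusion of $\fT$ in $\fG$. We make $V_{r,n}$ a rational representation of $\GL_r\times\GL_n$ by setting $(\gamma,h)(\mu,a)=(h\cdot\mu,\,ha\gamma^{-1})$.

\begin{proposition}\label{frames}
Let $v\in V_{r,n}$ and $v'\in V_{r',n'}$ arise from frames of $G$ and $G'$. Then $G\cong G'$ if and only if $(r,n)=(r',n')$ and $v,v'$ lie in the same orbit of $\GL(r,\Z)\times\GL(n,\R)$.
\end{proposition}

\begin{proof}
Let $T$ and $T'$ be the tori involved in the frames. The stated condition says that there is a Lie algebra isomorphism $h:\fG\to\fG'$ with $h(\Lambda_T)=\Lambda_{T'}$. Such an $h$ integrates to an isomorphism $\tilde G\to\tilde G'$, which by \eqref{kernel} carries $\ker\eta$ onto $\ker\eta'$. Hence $G\cong G'$. Conversely, an isomorphism $G\to G'$ can be composed with an inner automorphism so that it carries $T$ onto $T'$, and its differential is then an $h$ as required.
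\end{proof}

\begin{remark}
For $G=G'$ this is the argument of \cite{DS}, Lemma~4.2. The stabilizer of $v$ in $\GL(n,\R)$ is the group of automorphisms fixing $T$ pointwise, whose almost algebraicity is part of \cite{DS}, Theorem~1.5.
\end{remark}

\begin{lemma}\label{borel}
There is a Borel map $G\mapsto v(G)$ from $\Lie$ to the disjoint union of the $V_{r,n}$ such that $v(G)$ arises from a frame of $G$.
\end{lemma}

\begin{proof}
We realize $\fG$ as the set of one-parameter subgroups of $G$. This is a subset of the Polish space of continuous maps $\R\to Y$, homeomorphic to $\R^{\dim G}$, and the relation $X\in\fG$ is Borel in $(G,X)$. Scalar multiplication is a change of parameter, while the sum and the bracket are given by the Trotter and commutator limit formulas. So these operations are Borel.

A $k$-tuple in $\fG$ is linearly dependent if and only if some point of the unit sphere of $\R^k$ gives a vanishing combination, which is a Borel condition by (F4). The independent $k$-tuples form a $\sigma$-compact set. By (F4) again, $\dim G$ is Borel and a basis of $\fG$ can be chosen in a Borel manner.

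Next consider the $k$-tuples of commuting one-parameter subgroups $X_i$, with $X_i(1)=e$, for which the resulting homomorphism $\T^k\to G$ is injective. Injectivity need only be tested on points of finite order, so the condition is Borel. Every homomorphism $\T^k\to G$ is conjugate to one of the countably many homomorphisms into a fixed maximal torus. The tuples therefore form a countable union of $G$-orbits, which is $\sigma$-compact. The largest $k$ for which such a tuple exists is $r$, and for $k=r$ the tuples are precisely the $\Z$-bases of the lattices $\Lambda_T$. Thus (F4) provides a Borel choice of frame. The coordinates $(\mu,a)$ have a Borel graph, and hence are Borel functions.
\end{proof}

Now let $V$ be any rational representation of $\GL_r\times\GL_n$. The orbits of $\GL(n,\R)$ on $V$ are locally closed, and so they admit a Borel transversal (see \cite{Z}, Theorems~3.1.3 and~2.1.14, and Appendix~A). Thus
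$$W(V)=V/\GL(n,\R)$$
is a standard Borel space with a Borel action of $\GL(r,\R)$, and $E(V)$ is bireducible with the orbit relation of $\GL(r,\Z)$ on $W(V)$.

For groups with $\dim C=d$ we can replace $\GL(r,\Z)$ by a much smaller group. Given a positive definite integral symmetric matrix $q$ of size $s\geq 0$, let $O(q)$ be the finite group of all $P\in\GL(s,\Z)$ with ${}^tPqP=q$, and set
\begin{equation}\label{gamma}
\Gamma_{d,q}=\left\{\begin{pmatrix}A&B\\0&P\end{pmatrix}\ \Big|\ A\in\GL(d,\Z),\ B\in\Hom(\Z^s,\Z^d),\ P\in O(q)\right\}.
\end{equation}

\begin{proposition}\label{structure}
The function $G\mapsto\dim C$ is Borel. On the set of groups with $\dim C=d$, the relation $\cong$ is reducible to the disjoint union, over $n$ and countably many $q$, of the orbit relations of $\Gamma_{d,q}$ on $W(V_{d+s,n})$.
\end{proposition}

\begin{proof}
Consider the form $\kappa(X,X')=-(2\pi)^{-2}\,{\rm tr}(\ad X\,\ad X')$ on $\fT$. The adjoint action of $T$ is diagonalizable over $\mathbb C$, with weights $2\pi i\chi_1,\dots,2\pi i\chi_n$, where each $\chi_j$ is integral on $\Lambda_T$. Hence $\kappa(X,X')=\sum_j\chi_j(X)\chi_j(X')$. So $\kappa$ is positive semidefinite and integral on $\Lambda_T$, and its radical consists of the elements of $\fT$ that are central in $\fG$. As $C\subset T$, this radical is the Lie algebra $\fC$ of $C$. Since $\Lambda_T\cap\fC$ is a direct summand of $\Lambda_T$ of rank $d$, the Gram matrix of $\kappa$ in a suitable $\Z$-basis is ${\rm diag}(0_d,q)$, with $q$ as above.

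The Gram matrix attached to a frame is a $\GL(n,\R)$-invariant polynomial function of $v$. Its nullity is $\dim C$, which proves the first assertion. Choose one representative ${\rm diag}(0_d,q)$ in each integral equivalence class that occurs. Replace $v(G)$ by $\gamma v(G)$, where $\gamma$ is the first element, in a fixed enumeration of $\GL(r,\Z)$, for which the new Gram matrix is one of the representatives. By Proposition~\ref{frames}, two groups are then isomorphic if and only if they have the same $n$ and the same Gram matrix, and their points in $W(V_{r,n})$ differ by an element of $\GL(r,\Z)$ preserving this matrix. The group of such elements is $\Gamma_{d,q}$.
\end{proof}

In \eqref{gamma} the block $A$ is an automorphism of $C$, and the block $B$ is a homomorphism $T/C\to C$. These correspond to the two obstructions in \cite{DS}.

\section{Structure of the stabilizers}

In this section $V$ is a rational representation of $\GL_r\times\GL_n$, $W=W(V)$, and $\Gamma$ is a subgroup of $\GL(r,\Z)$. We write $\Gamma_w$ for the stabilizer of $w\in W$ in $\Gamma$.

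\begin{lemma}\label{stab}
Let $w\in W$ and let $\mathbf H$ be the Zariski closure of $\Gamma_w$. Then
$$\Gamma\cap\mathbf H(\R)^0\ \subset\ \Gamma_w\ \subset\ \Gamma\cap\mathbf H(\R).$$
In particular $\Gamma_w$ has finite index in $\Gamma\cap\mathbf H(\R)$, and only countably many subgroups of $\Gamma$ occur as stabilizers.
\end{lemma}

\begin{proof}
Let $v\in V$ represent $w$. The stabilizer $L$ of $w$ in $\GL(r,\R)$ is the projection of the stabilizer of $v$ in $\GL(r,\R)\times\GL(n,\R)$, which is a real algebraic group. Hence $L$ is almost algebraic, and so contains $\mathbf L(\R)^0$, where $\mathbf L$ is its Zariski closure. Since $\mathbf H\subset\mathbf L$ we get $\mathbf H(\R)^0\subset L$. This gives the first inclusion, and the second is clear. The group $\mathbf H$ is defined over $\Q$, being the closure of a set of rational points, so there are countably many possibilities for it. As $\mathbf H(\R)$ has finitely many components, each $\mathbf H$ leaves only finitely many possibilities for $\Gamma_w$.
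\end{proof}

For a stabilizer $\Sigma$ let $W_\Sigma=\{w\in W\mid\Gamma_w=\Sigma\}$ and $\Delta_\Sigma=N_\Gamma(\Sigma)/\Sigma$. Then $W_\Sigma$ is a Borel set on which $\Delta_\Sigma$ acts freely. The following way of exploiting the countability of the set of stabilizers is standard.

\begin{corollary}\label{free}
The orbit relation of $\Gamma$ on $W$ is reducible to the disjoint union, over countably many $\Sigma$, of the orbit relations of $\Delta_\Sigma$ on $W_\Sigma$.
\end{corollary}

\begin{proof}
Choose one $\Sigma$ in each conjugacy class of stabilizers. Send $w$ to $\gamma w$, where $\gamma$ is the first element of $\Gamma$ for which $\Gamma_{\gamma w}$ is one of the chosen groups. It remains to note that an element of $\Gamma$ carrying a point of $W_\Sigma$ into $W_\Sigma$ normalizes $\Sigma$.
\end{proof}

\begin{proposition}\label{small}
Let $\Gamma=\Gamma_{d,q}$ and let $\Sigma$ be a stabilizer. Then there are an algebraic $\Q$-group $\mathbf J$ with $\dim\mathbf J\leq d^2$ and a homomorphism $\theta:\Delta_\Sigma\to\mathbf J(\Q)$ with amenable kernel.
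\end{proposition}

\begin{proof}
Let $\mathbf G$ be the algebraic $\Q$-group of matrices as in \eqref{gamma}, with $A\in\GL_d$, $B$ arbitrary, and $P$ in the finite group $O(q)$. Let $\mathbf U$ be the abelian normal subgroup where $A$ and $P$ are the identity. Then $\dim\mathbf G/\mathbf U=d^2$.

Let $\mathbf H$ be the Zariski closure of $\Sigma$, and $\mathbf N$ the normalizer of $\mathbf H$ in $\mathbf G$. Both are defined over $\Q$, and $N_\Gamma(\Sigma)\subset\mathbf N(\Q)$. By Lemma~\ref{stab} the induced homomorphism $\Delta_\Sigma\to(\mathbf N/\mathbf H)(\Q)$ has finite kernel. Let $\mathbf J$ be the quotient of $\mathbf N/\mathbf H$ by the image of $\mathbf N\cap\mathbf U$, which is an abelian normal $\Q$-subgroup. The kernel of the resulting homomorphism $\theta:\Delta_\Sigma\to\mathbf J(\Q)$ is finite-by-abelian, hence amenable. Finally $\mathbf J$ is a quotient of $\mathbf N/(\mathbf N\cap\mathbf U)$, which embeds in $\mathbf G/\mathbf U$, so $\dim\mathbf J\leq d^2$.
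\end{proof}

\section{Two families of Lie groups}

\subsection{Groups related by spiral shears}
For $d\geq 1$ let $R_d$ be the orbit relation of the action of $\Z^d\rtimes\GL(d,\Z)$ on $\T^d$ given by
$$t\mapsto At+\sqrt2\,b\qquad (A\in\GL(d,\Z),\ b\in\Z^d).$$
The action preserves the Haar measure. It is essentially free, since the fixed points of a nontrivial element form a null set. The following construction elaborates an example in \cite{DS}, \S\,7.3.

\begin{proposition}\label{shear}
$R_d\leq_B{\cong_d}$.
\end{proposition}

\begin{proof}
Let $S$ be the universal cover of $\SL(2,\R)$, and $z$ a generator of its infinite cyclic center. For $t\in\T^d$ put
$$G_t=(S\times S\times\R\times\T^d)\big/\big\langle (z,e,1,0),\ (e,z,\sqrt2,t)\big\rangle .$$
The subgroup factored out is central, and it projects isomorphically onto the center of $S\times S$. So it is discrete, and $\R\times\T^d$ maps isomorphically onto the center of $G_t$. In particular $\dim C=d$. The images of $(z,e)$ and $(e,z)$ in the center are $-(1,0)$ and $-(\sqrt2,t)$.

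Suppose that $t'=At+\sqrt2\,b$. The automorphism of $S\times S\times\R\times\T^d$ which is the identity on $S\times S$, and is $(x,y)\mapsto(x,Ay+xb)$ on $\R\times\T^d$, fixes $(z,e,1,0)$ and sends $(e,z,\sqrt2,t)$ to $(e,z,\sqrt2,t')$. Hence $G_t\cong G_{t'}$.

Conversely, consider an isomorphism $G_t\to G_{t'}$. Its lift to the universal cover leaves the commutator subgroup $S\times S$ invariant. The lift permutes the two factors, and so it permutes the four elements $(z^{\pm1},e)$, $(e,z^{\pm1})$. Hence the induced automorphism $\psi$ of the center $\R\times\T^d$ carries the set $\{\pm(1,0),\pm(\sqrt2,t)\}$ onto $\{\pm(1,0),\pm(\sqrt2,t')\}$. Write $\psi(x,y)=(cx,Ay+xb)$, with $c\in\R^\times$, $A\in\GL(d,\Z)$ and $b\in\R^d$. Comparing first coordinates gives $c=\pm1$, and replacing $\psi$ by $-\psi$ if necessary we may assume that $c=1$. Then $\psi(1,0)=(1,0)$, so $b\in\Z^d$. Also $\psi(\sqrt2,t)=(\sqrt2,t')$, so $t'=At+\sqrt2\,b$.

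Finally, a Borel section of $S\to{\rm PSL}(2,\R)$ identifies all the $G_t$ with ${\rm PSL}(2,\R)^2\times\R\times\T^d$. The group law is then given by a central cocycle that is Borel in $t$ and its arguments, and the product of the Haar measures is invariant. The image of a fixed dense sequence in $S\times S\times\R\times\T^d$ is dense in $G_t$. Thus Lemma~\ref{family} applies.
\end{proof}

\subsection{Solvable groups attached to a representation}

\begin{proposition}\label{realize}
For every rational representation $V$ of $\GL_r\times\GL_n$, the relation $E(V)$ is reducible to isomorphism of connected solvable Lie groups of a fixed dimension. This dimension can be taken arbitrarily large.
\end{proposition}

We first encode the points of $V$ by systems of bilinear maps, and then encode these in a Lie bracket. Encodings of this general kind are familiar from the theory of wild classification problems; see \cite{FGS}.

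We may assume that $n\geq1$, by letting $\GL_1$ act trivially if necessary. Put $U_1=\R^r$, $U_2=\R^n$ and $U=U_1\oplus U_1^*\oplus U_2\oplus U_2^*$. Let $M=\bigoplus_{i=0}^pU^{\otimes i}$ be the tensor algebra truncated above degree $p$, with unit $\one$, and let $\varepsilon:M\to\R$ be the coefficient of $\one$. Every irreducible rational representation of $\GL_r\times\GL_n$ occurs in some $U^{\otimes i}$ with $i\geq1$. By complete reducibility we may therefore regard $V$ as a subrepresentation of $(\ker\varepsilon)^k$, for some $k$ and any sufficiently large $p$. We write $v=(v_1,\dots,v_k)$ for $v\in V$, and put
$$\Lambda=\Z\one\oplus\Z^r\subset\R\one\oplus U_1\subset M.$$
Let $\langle\cdot,\cdot\rangle$ be the bilinear form on $M$ given by the natural pairings on $U_1^*\times U_1$ and $U_2^*\times U_2$, and vanishing on all other pairs of summands. To $v\in V$ we attach the following list $\beta_0^v,\dots,\beta_l^v$ of bilinear maps $M\times M\to M$:
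\begin{itemize}
\item $\beta_0(x,y)=\varepsilon(x)\varepsilon(y)\one$, and the product $xy$;
\item $\beta_0(x,y)+\varepsilon(x)\pi(y)$, for each of the projections $\pi$ of $M$ onto $U_1,U_1^*,U_2,U_2^*$;
\item $\beta_0(x,y)+\langle x,y\rangle\one$;
\item $\beta_0(x,y)+\varepsilon(x)\varepsilon(y)v_i$, for $i=1,\dots,k$.
\end{itemize}
Each of them satisfies $\varepsilon(\beta_j^v(\one,\one))=1$.

\begin{lemma}\label{bilinear}
Let $v,v'\in V$. Suppose that there are $\varphi\in\GL(M)$ with $\varphi(\Lambda)=\Lambda$, and nonzero scalars $\lambda_j$, such that
$$\varphi(\beta_j^v(x,y))=\lambda_j\,\beta_j^{v'}(\varphi x,\varphi y)$$
for all $j$, $x$ and $y$. Then $v\mathrel{E(V)}v'$.
\end{lemma}

\begin{proof}
The equation for $j=0$ shows that $\varphi(\one)=c\one$ and $\varepsilon\circ\varphi=c\,\varepsilon$, for some $c\neq0$. Since $\varphi$ preserves $\Lambda\cap\R\one=\Z\one$, we have $c=\pm1$. Replacing $\varphi$ by $c\varphi$, and adjusting the $\lambda_j$, we may assume that $c=1$. Putting $x=y=\one$ and applying $\varepsilon$ now gives $\lambda_j=1$ for all $j$. Hence $\varphi$ is an algebra automorphism which commutes with the four projections, preserves $\langle\cdot,\cdot\rangle$, and sends $v_i$ to $v_i'$. It is therefore the automorphism of $M$ induced by its restrictions $\gamma$ to $U_1$ and $h$ to $U_2$, and $(\gamma,h)v=v'$. As $\Lambda\cap U_1=\Z^r$, we have $\gamma\in\GL(r,\Z)$.
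\end{proof}

\begin{proof}[Proof of Proposition~\ref{realize}]
Choose real numbers $a_j,b_j,c_j$, $0\leq j\leq l$, linearly independent over $\Q$. Let $\fN$ be the direct sum of the following spaces, each of which is assigned a weight:
\begin{itemize}
\item copies $X_j,Y_j,Z_j$ of $M$, of weights $a_j,b_j,c_j$;
\item lines spanned by $x_j,y_j,z_j,w_j$, of weights $-a_j,\,-b_j,\,-c_j,\,a_j+b_j-c_j$;
\item copies $O_j$ of $M$, of weights $a_j+b_j$, and one more copy $O$, of weight $0$.
\end{itemize}
All these weights are distinct. For $u\in M$ we write $u^{P}$ for the corresponding element of a copy $P$. Given $v\in V$, define an alternating bracket on $\fN$ by
$$[x_j,u^{X_j}]=[y_j,u^{Y_j}]=[z_j,u^{Z_j}]=u^{O},\qquad [w_j,u^{Z_j}]=u^{O_j},\qquad [u_1^{X_j},u_2^{Y_j}]=\beta_j^v(u_1,u_2)^{O_j},$$
all other pairs of summands commuting. This gives a $2$-step nilpotent Lie algebra $\fN_v$, with derived algebra $\fN'=O\oplus\bigoplus_jO_j$. The map $D$ which multiplies each summand by its weight is a derivation. Let $\fG_v=\R D\ltimes\fN_v$, a solvable Lie algebra with nilradical $\fN_v$ in which $O$ is central. Let $G_v$ be the quotient of the corresponding simply connected group by the discrete central subgroup $\exp(\Lambda^O)$. The exponential map of the simply connected group is injective on $\fN_v$. Hence $G_v\cong G_{v'}$ if and only if there is an isomorphism $\Phi:\fG_v\to\fG_{v'}$ with $\Phi(\Lambda^O)=\Lambda^O$.

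If $v'=(\gamma,h)v$ with $\gamma\in\GL(r,\Z)$, we obtain such a $\Phi$ by letting $(\gamma,h)$ act on every copy of $M$, and fixing $D$ and the lines pointwise.

Conversely let $\Phi$ be given. It preserves $\fN$ and $\fN'$, and $\Phi(D)\in cD+\fN$ for some $c\neq0$. As $\fN$ acts trivially on both $\fN/\fN'$ and $\fN'$, the maps induced by $\Phi$ on these two spaces satisfy $\Phi D=cD\Phi$. So the finite set of weights on $\fN/\fN'$ is invariant under multiplication by $c$, which forces $c=\pm1$. Since $a_0+b_0-c_0$ is a weight and its negative is not, $c=1$. The induced maps thus preserve every summand. They act by a nonzero scalar on each line, and by some $\varphi_P\in\GL(M)$ on each copy $P$, and they respect the bracket $\fN/\fN'\times\fN/\fN'\to\fN'$. The first group of bracket relations shows that $\varphi_{X_j}$, $\varphi_{Y_j}$ and $\varphi_{Z_j}$ are scalar multiples of $\varphi_O$. The second shows the same for $\varphi_{O_j}$. The third then shows that $\varphi_O$ satisfies the hypothesis of Lemma~\ref{bilinear}. Hence $v\mathrel{E(V)}v'$.

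Writing elements as $\exp(sD)\exp X$ identifies every $G_v$ with the manifold $\R\times(\fN/\Lambda^O)$. The group law is continuous in $v$, and Lebesgue measure is left invariant. So Lemma~\ref{family} yields a Borel reduction. The dimension of $G_v$ is independent of $v$, and tends to infinity with $p$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{exact}]
Proposition~\ref{frames} and Lemma~\ref{borel} show that ${\cong}\leq_B\Ear$. The solvable groups form a Borel subset of $\Lie$, since solvability can be read off from $v(G)$. Enumerate the representations $V$, and apply Proposition~\ref{realize} to each in turn, with strictly increasing dimensions. The resulting maps together reduce $\Ear$ to isomorphism of solvable groups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hierarchy}]
We begin with (iii). By Theorem~\ref{exact} and Corollary~\ref{free}, applied with $\Gamma=\GL(r,\Z)$, the relation $\cong$ is reducible to a countable disjoint union of orbit relations of free Borel actions, say of $\Delta_i$ on $W_i$. This union is reducible to the orbit relation of the free action of $\bigoplus_i\Delta_i$ on
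$$\bigsqcup_i\Big(W_i\times\bigoplus_{j\neq i}\Delta_j\Big).$$
Hence $\cong$ is Borel, essentially free, and reducible to $E_\infty$. By (F3), $E_\infty$ is not reducible to $\cong$.

We next prove (i). The groups $\Gamma_{0,q}$ are finite, and the groups $\Gamma_{1,q}$ are finitely generated and virtually abelian. By Proposition~\ref{structure} and (F1), $\cong_0$ is smooth and ${\cong_1}\leq_BE_0$. The relation $R_1$ contains the orbit relation of an irrational rotation, so it is ergodic. Its classes are null sets, so it is not smooth. Hence $E_0\leq_BR_1\leq_B{\cong_1}$, by (F1) and Proposition~\ref{shear}. The group $\Z^2\rtimes\GL(2,\Z)$ is nonamenable and has an infinite abelian normal subgroup. By (F2), $R_2$ is not reducible to any treeable relation, and by Proposition~\ref{shear} neither is $\cong_2$.

It remains to prove (ii). Clearly ${\cong_d}\leq_B{\cong_{d+1}}$. For $d=0,1$ strictness follows from (i), since $E_0$ is treeable and not smooth. Let $d\geq2$ and $m=d+1$. In view of Proposition~\ref{shear} it suffices to show that $R_m$ is not reducible to $\cong_d$.

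Suppose that it is. By Proposition~\ref{structure} and Corollary~\ref{free}, $R_m$ is then reducible to a countable disjoint union of orbit relations of free actions of groups $\Delta_\Sigma$, each arising from some $\Gamma_{d',q}$ with $d'\leq d$. The action of $\SL(m,\Z)$ on $\T^m$ is ergodic, and its orbits are contained in classes of $R_m$. So there is an $R_m$-invariant conull Borel set $X$ which is mapped into a single member of the union. Let $f:X\to W_\Sigma$ be the resulting reduction. Since $\Delta_\Sigma$ acts freely, the equation
$$f(gx)=\alpha(g,x)f(x)$$
defines a Borel cocycle $\alpha:\SL(m,\Z)\times X\to\Delta_\Sigma$. For any Borel map $b:X\to\Delta_\Sigma$, the map $x\mapsto b(x)f(x)$ is again a reduction, and its cocycle is $b(gx)\alpha(g,x)b(x)^{-1}$. We may therefore replace $\alpha$ by any equivalent cocycle, passing to an invariant conull subset of $X$ when necessary.

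Let $\theta$ and $\mathbf J$ be as in Proposition~\ref{small}. Then $\dim\mathbf J\leq(m-1)^2<m^2-1$. By Theorem~\ref{cocycles}(a), $\theta\circ\alpha$ is equivalent to a cocycle into a finite subgroup $F$ of the countable group $\theta(\Delta_\Sigma)$. Lifting the equivalence to $\Delta_\Sigma$, we may assume that $\alpha$ takes values in the amenable group $\theta^{-1}(F)$. By Theorem~\ref{cocycles}(b) we may further assume that it takes values in a finite subgroup $F'$ of $\Delta_\Sigma$. Then $x\mapsto F'f(x)$ is an $\SL(m,\Z)$-invariant Borel map into the standard Borel space $W_\Sigma/F'$, and by ergodicity it is constant almost everywhere. As $f$ is a reduction, a single class of $R_m$ has full measure. This is impossible, the classes being countable, and (ii) is proved.

Finally ${\cong_d}<_B{\cong_{d+1}}\leq_B{\cong}$ for every $d$, which completes the displayed chain.
\end{proof}

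\section{Examples and concluding remarks}

\subsection{Linear Lie groups}
With notation as in \S\,3, put $\fD=\fT\cap[\fG,\fG]$. Let $\Lie'$ be the set of $G\in\Lie$ such that $\fD$ is spanned by elements of $\Lambda_T$ and $\fD\cap\fC=0$. By the conjugacy of maximal tori this set is invariant under isomorphism. It is Borel, since $\fD$ and $\fC$, as subspaces of $\R^r$, are Borel functions of $v(G)$, and $\R^r$ has only countably many rational subspaces.

\begin{proof}[Proof of Proposition~\ref{linear}]
Let $G$ have a faithful finite-dimensional representation, and view $\fG$ as a Lie algebra of matrices. Then $[\fG,\fG]$ is algebraic (\cite{C}, Ch.\,II, Theorem~15), so $[G,G]$ is closed. Thus $\fD$ is the Lie algebra of the closed subgroup $T\cap[G,G]$ of $T$, and is spanned by elements of $\Lambda_T$. The elements of $[\fG,\fG]$ lying in the radical are nilpotent matrices (\cite{B}, Ch.\,I, \S\,5.3), while those of $\fC$ are semisimple. So $\fD\cap\fC=0$, and $G\in\Lie'$.

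We show that $\cong$ is smooth on $\Lie'$. Normalize the frames as in the proof of Proposition~\ref{structure}, now choosing representatives for the countably many classes of pairs consisting of the Gram matrix and the rational subspace $\fD$. On each piece, isomorphism is then induced by the subgroup $\Gamma'$ of $\Gamma_{d,q}$ leaving $\fD$ invariant. By (F1) it suffices to show that the point $w\in W(V_{r,n})$ attached to $G$ has a finite $\Gamma'$-orbit.

Let $\gamma$ belong to the finite index subgroup of $\Gamma'$ acting trivially on $\fT/\fC$. Then $\gamma-1$ maps $\fT$ into $\fC$. It maps $\fD$ into $\fD\cap\fC=0$, so it extends to a linear map $\lambda:\fG\to\fC$ vanishing on $[\fG,\fG]$. As $\fC$ is central, $1+\lambda$ is a Lie algebra endomorphism of $\fG$. It is bijective, since it agrees with $\gamma$ on $\fC$ and is the identity modulo $\fC$. Thus $\gamma$ extends to an automorphism of $\fG$, which means that $\gamma w=w$.
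\end{proof}

\subsection{Nilpotent examples}
Nonsmoothness alone is easy to see, and occurs already in dimension four. For a nonzero $u\in\R^d$ let $N_u$ be $\R^2\times\T^d$ with the product
$$(x,y,c)(x',y',c')=(x+x',\ y+y',\ c+c'+xy'u).$$
These are quotients of the kind considered in \cite{DS}, \S\,7.1.2(b). The Lie algebra has center $\R^d$ and derived algebra $\R u$. By Proposition~\ref{frames}, $N_u\cong N_{u'}$ if and only if the lines $\R u$ and $\R u'$ are equivalent under $\GL(d,\Z)$. For $d=2$ this is the classical equivalence of real numbers under integral fractional linear transformations.

\subsection{Groups with almost algebraic automorphism groups}
One might expect the classification to be simple for those $G$ for which $\Aut(G)$ is almost algebraic. This is not so. Consider the groups $G_t$ of Proposition~\ref{shear}, with $t$ in the conull set where the action of $\Z^d\rtimes\GL(d,\Z)$ is free. The proof of that proposition shows that every automorphism of $G_t$ acts on $C$ as $\pm1$. Also $G_t/\overline{[G_t,G_t]}C$ is trivial, because $\Z+\sqrt2\,\Z$ is dense in $\R$. Hence $\Aut(G_t)$ is almost algebraic, by \cite{DS}, Theorem~1.1. The arguments in \S\,6 that bound $\cong_d$ from below are unaffected by null sets, so they apply to these groups as well.

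The two obstructions of \cite{DS} are nevertheless present, in the quotient of $S\times S\times\R\times\T^d$ by $\langle(z,e,1,0)\rangle$, which covers every $G_t$. For $b\in\Z^d$ the map $(x,y)\mapsto(x,y+xb)$ induces a spiral shear automorphism of this covering group, and $\GL(d,\Z)$ acts on its central torus. For $t$ as above the nontrivial automorphisms so obtained do not descend to $G_t$; they carry it to other members of the family.

\end{document}
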